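\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\TO}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Cuspidal eigenfunctions for generic Hecke triangle groups]{Cuspidal eigenfunctions and zeros of Selberg zeta functions for generic Hecke triangle groups of infinite covolume}
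\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phillips and Sarnak predicted that, on a generic hyperbolic surface of finite area, cusp forms are scarce unless a symmetry forces their existence. We prove a counterpart for the Hecke triangle groups $\Gamma_\ell$ of infinite covolume with arbitrary finite-dimensional unitary twists.

For all but countably many $\ell>2$ and all $s\in\C\setminus\Q$, the cuspidal $1$-eigenfunctions of the fast transfer operator are exactly those belonging to constituents of the twist in which the cusp stabilizer fixes no vector. For every other constituent, the zeros of the Selberg zeta function outside $\Q$ are exactly the poles of the constant term of the Eisenstein series. In particular, a generic $\Gamma_\ell$ has no even cuspidal funnel forms, and its resonances outside $\Q$ are simple.
\end{abstract}

\maketitle

\section{Introduction}

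Let $\h$ be the hyperbolic plane, and let $\Gamma_\ell$ be the Hecke triangle group generated by $S\colon z\mapsto-1/z$ and $T\colon z\mapsto z+\ell$. It is discrete for $\ell=2\cos(\pi/q)$, $q\geq 3$, and for $\ell\geq2$, and it has infinite covolume for $\ell>2$. The spectral zeros of its Selberg zeta function are of two kinds. Some are poles of the Eisenstein series. The others belong to eigenfunctions that decay in the cusp. The zeta function itself does not tell them apart.

Odd eigenfunctions decay in the cusp because of the symmetry $J\colon z\mapsto-\overline z$. The work of Phillips and Sarnak \cite{PS1,PS2} and the computations of Hejhal \cite{Hejhal} suggest that even ones do so only for arithmetic groups. Wolpert \cite{Wolpert} and Judge \cite{Judge} obtained results of this type for generic members of certain families, under a hypothesis on multiplicities. Hillairet and Judge \cite{HJ} proved unconditionally that a generic hyperbolic triangle with one cusp has no nonconstant Neumann eigenfunction. All of these results concern finite area, where one perturbs eigenvalues of self-adjoint operators.

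For $\ell>2$ the place of these eigenvalues is taken by resonances, which can be studied with the slow and fast transfer operators of Pohl \cite{Pohl}. For $\Rea s>0$, $s\neq\frac12$, Adam and Pohl \cite{AP} identified the $1$-eigenfunctions of the fast operator with period functions $\varphi$ satisfying
\begin{equation}\label{asymp}
\varphi(x)=c\,x^{1-2s}+O(x^{-2s})\qquad(x\to\infty).
\end{equation}
They also raised the problem of classifying the zeros of the zeta function by means of these eigenfunctions. For $0<\Rea s<1$ and trivial twist, Bruggeman and Pohl \cite{BP} showed that the eigenfunctions correspond to the automorphic forms they call resonant funnel forms, and that $c=0$ characterizes the cuspidal ones. These results say how to recognize the type of a zero. They leave open which types occur:
\begin{enumerate}[(i)]
\item When does $c$ vanish? Are there even cuspidal funnel forms?
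\item Which zeros of the Selberg zeta function are poles of the Eisenstein series?
\item Does the eigenvalue $1$ of the fast transfer operator have Jordan blocks?
\end{enumerate}
We answer these questions for all but countably many $\ell>2$.

The groups $\wt\Gamma=\langle S,T,J\rangle$, $\ell>2$, are all the same abstract group. We may therefore fix a finite-dimensional unitary representation $\chi$ of $\wt\Gamma$ and let $\ell$ vary. We call $\chi$ \emph{singular} if the cusp stabilizer $\langle T,J\rangle$ fixes a nonzero vector. Let $\TO_s$ be the fast transfer operator for $\chi$, and let $Z_\chi(s)=\det(1-\TO_s)$; see Section~\ref{sec:prelim}. A $1$-eigenfunction of $\TO_s$ is \emph{cuspidal} if $c=0$ in \eqref{asymp}. If $\chi$ is not singular, this holds automatically. Our first result says that generically there is no other reason for it.

\begin{thmA}
Let $\chi$ be a finite-dimensional unitary representation of $\wt\Gamma$. For all but countably many $\ell>2$ and all $s\in\C\setminus\Q$, a $1$-eigenfunction of $\TO_s$ is cuspidal if and only if its values lie in the sum of the non-singular irreducible constituents of $\chi$.
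\end{thmA}

There is no restriction on $\Rea s$. Excluding $\Q$ removes in particular the topological zeros. The second result classifies the remaining zeros. An irreducible representation is \emph{symplectic} if it preserves a nonzero alternating form, and $\chi^*$ denotes the dual of $\chi$.

\begin{thmB}
Let $\chi$ and $\chi'$ be irreducible finite-dimensional unitary representations of $\wt\Gamma$. For all but countably many $\ell>2$ the following hold on $\C\setminus\Q$.
\begin{enumerate}[{\rm (i)}]
\item If $\chi$ is singular, then the zeros of $Z_\chi$ are exactly the poles of the constant term of the Eisenstein series for $\chi$.
\item If $\chi$ is not symplectic, then every zero $s$ of $Z_\chi$ is simple, and $1$ is an algebraically simple eigenvalue of $\TO_s$.
\item If neither representation is symplectic and $\chi'\not\cong\chi,\chi^*$, then $Z_\chi$ and $Z_{\chi'}$ have no common zero.
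\end{enumerate}
\end{thmB}

The trivial character gives the even zeta function $Z_+$, and the character $\sgn$ with kernel $\Gamma_\ell$ gives the odd zeta function $Z_-$.

\begin{corC}
For all but countably many $\ell>2$, the group $\Gamma_\ell$ has no nonzero even cuspidal funnel form with $0<\Rea s<1$. Moreover, every resonance $s\notin\Q$ of $\Gamma_\ell\backslash\h$ is simple and is a zero of exactly one of $Z_+$ and $Z_-$. It is a pole of the constant term of the Eisenstein series if and only if it is a zero of $Z_+$.
\end{corC}

These results do not decide the conjecture for the cofinite Hecke triangle groups, and they say nothing about any prescribed value of $\ell$.

Generic simplicity of resonances is known for infinite-dimensional spaces of perturbations \cite{KZ,BoPe}, and Zelditch \cite{Zelditch} studied generic multiplicities of eigenvalues on covers in such a setting. Here only the parameter $\ell$ is available. The proof shows that, as $\ell\to\infty$, the quantities $\ell^{-2s}$ and $p^{-2s}$, $p$ prime, act as further independent parameters.

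Several ingredients have precedents. Following a hypothetical branch of cusp forms into a degenerate limit is the strategy of \cite{Wolpert,Judge,HJ}. Following each component of a spectral variety to infinity is an idea from the theory of Bloch varieties \cite{KT}, and complex parameters were used for generic results on resonances in \cite{Christiansen}. Treating the $p^{-s}$ as independent variables is Bohr's method \cite{Bohr}. Equation \eqref{fermi} below is a higher-order form of the Fermi golden rule of \cite{PS2}.

Section~\ref{sec:prelim} introduces the operators and zeta functions. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:remarks} discusses the scope of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hecke triangle groups and representations}
For $\ell>2$ we have
\[
\wt\Gamma=\langle S,T,J\mid S^2=J^2=(SJ)^2=(TJ)^2=1\rangle,\qquad \Gamma_\ell=\langle S\rangle*\langle T\rangle .
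\]
Let $\chi$ be a unitary representation of $\wt\Gamma$ on a space $V$ of dimension $d$. Let $V_\infty$ be the subspace fixed by $\chi(T)$ and $\chi(J)$, and let $P$ be the orthogonal projection onto it. For $i\in\N_0$ let $V_i$ be the $(-1)^i$-eigenspace of $\chi(J)$. We put $A_n=\chi(T^{-n}S)$, so that $A_{-n}=\chi(J)A_n\chi(J)$. A $V$-valued function $f$ is \emph{even} if $f(-x)=\chi(J)f(x)$.

\subsection{Transfer operators and Selberg zeta functions}
Let $\mc H=\bigoplus_{i\geq0}x^iV_i$ be the space of even functions in the $V$-valued Hardy space of the unit disc. For $\Rea s>\frac12$ the fast transfer operator on $\mc H$ is
\[
\TO_sf(x)=\sum_{n\neq0}\big((x+n\ell)^2\big)^{-s}A_nf\Big(\frac{-1}{x+n\ell}\Big).
\]
It is of trace class and continues meromorphically in $s$; see Section~\ref{sec:complex}. We set $Z_\chi(s)=\det(1-\TO_s)$.

This is the one-component form of the operator of \cite{Pohl,AP}, as used by Soares. By \cite[Theorem~1.1]{Soares}, its determinant on all $V$-valued functions, even or not, is the Selberg zeta function of $(\Gamma_\ell,\chi)$. That zeta function therefore equals $Z_\chi Z_{\chi\otimes\sgn}$. Doll and Pohl \cite{DP} proved that, outside $\frac12\Z$, its zeros are the resonances of the twisted Laplacian, with multiplicities.

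\subsection{Period functions and Eisenstein series}\label{sec:eis}
Define
\[
\mc Cf=P\chi(S)f(0)\in V_\infty .
\]
If $\TO_sf=f$, then the period function $\varphi$ of $f$ is the part of $\TO_sf$ with $n\geq1$. The constant in \eqref{asymp} is $c=\mc Cf/((2s-1)\ell)$. For every $s\notin\frac12\Z$ we accordingly call $f$ \emph{cuspidal} if $\mc Cf=0$.

For trivial $\chi$ and $0<\Rea s<1$, Theorems~B and~C of \cite{BP} assign to each nonzero even cuspidal funnel form an even function $f\neq0$ with $\TO_sf=f$ and $f(0)=0$. In their notation, $f=f_1+f_2$.

For $v\in V_\infty$, the Eisenstein series $\sum_{g\in\langle T\rangle\backslash\Gamma_\ell}\Ima(gz)^s\chi(g^{-1})v$ has the constant term
\[
y^sv+\ell^{-1}\mathrm B(\tfrac12,s-\tfrac12)\,y^{1-s}D(s)v,\qquad D(s)v=\sum_g|c(g)|^{-2s}P\chi(g^{-1})v .
\]
Here $\mathrm B$ is the beta function, $c(g)$ is the lower left entry of $g$, and $g$ runs through the nontrivial double cosets of $\langle T\rangle$. These have the unique representatives $g=g_0S$ with $g_0=ST^{n_1}\cdots ST^{n_k}$, $k\geq0$, $n_i\neq0$. Since $c(g)^{-2}=g_0'(0)$, we obtain
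\begin{equation}\label{Dformula}
D(s)v=\sum_{k\geq0}\mc C\TO_s^kv=\mc C(1-\TO_s)^{-1}v
\end{equation}
for large $\Rea s$. The last expression gives the meromorphic continuation of $D$.

\subsection{Complex parameters}\label{sec:complex}
Write $s=\sigma+it$, $\jap s=2+|s|$, $\ell=e^u$ and $\kappa=1/\ell$. Taylor expansion gives $\TO_s=e^{-2su}K(s,\kappa)$, where $K$ has the matrix (cf.\ \cite{Soares})
\begin{equation}\label{matrix}
K_{ik}=(-\kappa)^{i+k}\frac{(2s+k)_i}{i!}M_{i+k}(s)\chi(S),\qquad M_r(s)=\sum_{n\neq0}\frac{\chi(T^{-n})}{|n|^{2s}n^r},
\end{equation}
and $(a)_i$ is the rising factorial. Summing the binomial series, we get
\begin{equation}\label{norm}
\sum_{i,k}\|K_{ik}\|\leq\frac{4^{|s|}}{1-2|\kappa|}\sup_r\|M_r(s)\|\qquad(|\kappa|<\tfrac12).
\end{equation}
The entries of $M_r(s)$ are combinations of finitely many periodic zeta functions at $2s+r$. The standard bounds for these functions give, uniformly in $r$,
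\begin{equation}\label{Mbound}
\|M_r(s)\|\leq4\quad(\sigma\geq1),\qquad \|M_r(s)\|\leq(1+|t|^{-1})e^{O(\jap s\log\jap s)}\quad(t\neq0).
\end{equation}
For $i\geq1$ the rising factorial cancels the pole of $M_{i+k}$. Hence the poles of $K$ lie in $\frac12\Z$, are simple, and have residues of rank at most $d$. For every linear map $B\colon V_\infty\to\mc H$ the function
\[
\Phi_B(s,z,\kappa)=\sin(2\pi s)^d\det\big(1-z(K(s,\kappa)+B\mc C)\big)
\]
is therefore holomorphic for $s,z\in\C$ and $|\kappa|<\frac12$. We write $\Phi=\Phi_0$. In particular, $Z_\chi$ is defined for all $u$ in the half-plane $U=\{\Rea u>\log2\}$, and $Z_\chi\to1$ as $s\to+\infty$ for each such $u$.

\subsection{Two standard facts}
We use the basic theory of analytic sets as in \cite{Chirka}, and the following facts.
\begin{enumerate}[(F1)]
\item On an analytic curve in an open subset of $\C^2$, a harmonic function $h$ has no nonempty compact superlevel set $\{h\geq a\}$. Otherwise the component through a maximum point would be a compact curve.
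\item Let $Y$ be a Fredholm operator of index $0$, and let $\nu$ be a bounded map to a finite-dimensional space. Then $\nu$ is injective on $\ker Y$ if and only if $Y-B\nu$ is invertible for some $B$. Indeed, one chooses $B$ with values in a complement of the range of $Y$ and injective on $\nu(\ker Y)$.
\end{enumerate}

\section{Proof of Theorems A and B}\label{sec:proof}

\subsection{Statement of the main step}
We treat two cases at once. In each of them we say when a nonzero eigenvalue is \emph{degenerate}.
\begin{enumerate}[(a)]
\item The representation $\chi$ is irreducible and singular. An eigenvalue is degenerate if it has an eigenfunction $f$ with $\mc Cf=0$.
\item The representation $\chi$ is a direct sum of irreducible non-symplectic representations $\chi_i$ with $\chi_i\not\cong\chi_k,\chi_k^*$ for $i\neq k$. An eigenvalue is degenerate if it is algebraically multiple.
\end{enumerate}

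\begin{thm}\label{thm:main}
In both cases there are only countably many $(s,u)\in(\C\setminus\Q)\times U$ for which $1$ is a degenerate eigenvalue of $\TO_s$. In case {\rm(b)} there are only countably many such pairs with $Z_\chi=\partial_sZ_\chi=0$.
\end{thm}

We first describe the proof informally. The determinant depends on $\ell$ through $\kappa$ and $z=\kappa^{2s}$. If $z$ is an independent variable, then degeneracy has codimension two in the space of all $(s,z,\kappa)$. We see this by letting $\Ima s\to\infty$ and $\kappa\to0$, which produces a model with one free parameter for each large prime (Sections~\ref{sec:model} and~\ref{sec:codim}). A curve of exceptions $(s,u)$ must then map into an analytic curve in $(s,z,\kappa)$. It reaches $\kappa=0$ with $s$ bounded (Section~\ref{sec:branches}). There $z$ behaves like a rational power of $\kappa$, which forces $s\in\Q$ (Section~\ref{sec:main}).

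We say that a compact operator has a \emph{gap after $m$} if its $m$ eigenvalues of largest modulus are strictly larger in modulus than all others. These $m$ eigenvalues are called \emph{leading}. In a holomorphic family $X$ with a gap, the parameters at which some leading eigenvalue is degenerate form an analytic set. In case (b) this set is given by a discriminant. In case (a) it is the set where $(\mc C,\mc CX,\dots,\mc CX^{m-1})$ is not injective on the leading spectral subspace. In a continuous family the same set is closed.

\subsection{A limit model}\label{sec:model}
Fix $\sigma>1$, $\tau>0$ and $p_0\geq2$. Let $\Psi$ be the set of completely multiplicative functions $\psi$ with $\psi(p)=1$ for primes $p\leq p_0$ and $|\psi(p)|\leq1$ for all primes. We give $\Psi$ the product topology. Let $\mc W$ be the Banach space of even functions
\[
F(x)=\sum_{\xi\in[-1,1]}v_\xi e^{i\tau\xi x},\qquad \|F\|=\sum_\xi\|v_\xi\|<\infty .
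\]
For $\psi\in\Psi$ define a compact operator on $\mc W$ by
\[
\mc N_\psi F(x)=\sum_{n\neq0}\frac{\psi(|n|)}{|n|^{2\sigma}}\,e^{i\tau x/n}A_nF(1/n).
\]

\begin{prop}\label{prop:model}
Suppose that all $\mc N_\psi$, $\psi\in\Psi$, have a gap after the same number of eigenvalues. Then for some $\psi\in\Psi$ no leading eigenvalue of $\mc N_\psi$ is degenerate.
\end{prop}

We need a way to pass from primes to continuous variables. Let $H$ be the closure of the group generated by $\chi(T)$. Call a function of $(\xi,n)\in\R^k\times\Z^k$ \emph{admissible} if it has the form
\[
\sum_\alpha c_\alpha(n)e^{i\tau Q_\alpha(\xi)},\qquad\sum_\alpha\sup_n|c_\alpha(n)|<\infty .
\]
Here the $Q_\alpha$ are real polynomials without constant term, with bounded degrees and coefficients. Further, $c_\alpha$ depends on each $n_i$, the others being fixed, through a continuous function of $\chi(T)^{n_i}\in H$. Admissible functions form an algebra.

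\begin{lemma}\label{lem:primes}
Suppose that an admissible function vanishes at $\xi_i=1/p_i$, $n_i=p_i$ for all tuples of distinct, sufficiently large primes. Then $\sum_{Q_\alpha=Q}c_\alpha(1,\dots,1)=0$ for every polynomial $Q$.
\end{lemma}

\begin{proof}
Let $H^0$ be the identity component of $H$. Let $H^\times$ be the union of the cosets $\chi(T)^aH^0$ with $a$ prime to $[H:H^0]$. It contains $\chi(T)$, and it contains $\chi(T)^p$ for all large primes $p$. By Vinogradov's theorem, $p\vartheta$ is equidistributed modulo $1$ when $\vartheta$ is irrational and $p$ runs through the primes in a reduced residue class \cite{IK}. Hence every point of $H^\times$ is a limit point of the sequence $\chi(T)^p$.

Fix $p_2,\dots,p_k$ and write the function as $\sum_ra_r(\chi(T)^{n_1})\xi_1^r$ with continuous $a_r$. If $a_0,\dots,a_{r-1}$ vanish on $H^\times$, then $a_r(\chi(T)^p)=O(1/p)$, so $a_r$ vanishes on $H^\times$ too. Thus the function vanishes for $n_1=1$ and all real $\xi_1$. We repeat this for the other variables and obtain
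\[
\sum_\alpha c_\alpha(1,\dots,1)e^{i\tau Q_\alpha(\xi)}=0\qquad(\xi\in\R^k).
\]
Now multiply by $e^{-i\tau Q}$ and average over large cubes. By van der Corput's lemma, the terms with $Q_\alpha\neq Q$ have mean value zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Suppose that every $\mc N_\psi$ has a degenerate leading eigenvalue.

\emph{Step 1: a generic base point.}
Near a point where the number of distinct leading eigenvalues is maximal, these eigenvalues are continuous and have constant multiplicities. One of them, say $\lambda(\psi)$, is degenerate on an open set. Let $\mc K_\psi$ be the kernel of $\lambda(\psi)-\mc N_\psi$, intersected with $\ker\mc C$ in case (a). We shrink the open set so that $\dim\mc K_\psi>0$ is constant on it. Choose $\psi_0$ and $p_0'\geq p_0$ such that $\psi_0(p)=0$ for $p>p_0'$ and the open set contains every $\psi\in\Psi$ that agrees with $\psi_0$ at the primes up to $p_0'$. Write $\mc N_0$, $\lambda_0$ for the values at $\psi_0$, and $\omega_0(m)=\psi_0(|m|)|m|^{-2\sigma}$.

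Fix $0\neq F\in\mc K_{\psi_0}$. In case (b), choose $F$ with a nonzero component in every $\chi_i$ for which $\lambda_0$ is an eigenvalue. Let $\mc E$ be the space of functionals $e$ on $\mc W$ that vanish on $F$ and on
\[
(\lambda_0-\mc N_0)\ker\mc C\ \text{ in case (a)},\qquad(\lambda_0-\mc N_0)\mc W\ \text{ in case (b)}.
\]
Then
\begin{equation}\label{dimE}
\dim\mc E\geq\dim V_\infty\ \text{ in case (a)},\qquad\dim\mc E\geq1\ \text{ in case (b)}.
\end{equation}
Indeed, in case (a) the map $\mc C$ is onto $V_\infty$. So the restriction of $\lambda_0-\mc N_0$ to $\ker\mc C$ has index $-\dim V_\infty$, and it has a nonzero kernel. In case (b), either the cokernel has dimension at least $2$ or $F$ lies in the range. We will contradict \eqref{dimE}.

Call a linear map $Y$ on $\mc W$ \emph{summable} if $YG=\sum_bY_bG(x_b)$ with points $x_b\in[-1,1]$ and linear maps $Y_b$ on $V$ such that $\sum_b\|Y_b\|<\infty$. A summable map followed by a bounded one is summable. The maps $\mc N_0$ and $\mc C$ are summable. So is every $e\in\mc E$, because $\lambda_0e-e\mc N_0$ factors through $\mc C$. If $Y$ is a summable operator and $\zeta\neq0$ is not in its spectrum, then $(\zeta-Y)^{-1}-\zeta^{-1}=\zeta^{-1}(\zeta-Y)^{-1}Y$ is summable.

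\emph{Step 2: perturbation at large primes.}
Let $k\geq3$, and let $p_1,\dots,p_k>p_0'$ be distinct primes. Change $\psi_0$ by setting $\psi(p_i)=p_i^{2\sigma}\eps_i$. For $\emptyset\neq I\subseteq[k]=\{1,\dots,k\}$ write $\eps_I=\prod_{i\in I}\eps_i$, and define $\xi_I$ and $n_I$ likewise. The coefficient of $\eps_I$ in $\mc N_\psi$ is
\[
B_IG(x)=\sum_{m\neq0}\omega_0(m)e^{i\tau x\xi_I/m}\chi(T^{-mn_I}S)\,G(\xi_I/m),\qquad \xi_i=1/p_i,\quad n_i=p_i .
\]
Consider an expression
\begin{equation}\label{chain}
e'B_{I_1}\mc G_1B_{I_2}\cdots\mc G_{r-1}B_{I_r}G
\end{equation}
with disjoint sets $I_a$, a summable functional $e'$, a function $G\in\mc W$, and operators $\mc G_a$ that are the sum of a scalar and a summable operator. Expanding all sums shows that \eqref{chain} is admissible. Let $m_a$ be the summation index in $B_{I_a}$. Then each exponent $Q_\alpha$ consists of
\begin{itemize}
\item a linear combination of the monomials $\xi_{I_a}$, and
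\item a term $\xi_{I_a}\xi_{I_{a+1}}/(m_am_{a+1})$ for each $a$ at which the scalar part of $\mc G_a$ is taken.
\end{itemize}

The coefficient $\lambda_I$ of $\eps_I$ in $\lambda(\psi)$ is an admissible function of the variables indexed by $I$. To see this, let $\Pi_\psi$ be the Riesz projection of $\lambda(\psi)$. Choose a basis $G_1,\dots,G_\mu$ of the range of $\Pi_{\psi_0}$ and summable functionals $\nu_1,\dots,\nu_\mu$ dual to it. Then
\[
\mu\lambda(\psi)=\tr\big[(\nu_a\Pi_\psi G_b)^{-1}(\nu_a\mc N_\psi\Pi_\psi G_b)\big].
\]
The multilinear coefficients of both matrices are contour integrals of sums of expressions \eqref{chain} with $\mc G_a=(\zeta-\mc N_0)^{-1}$. The exponents do not depend on $\zeta$, so these integrals are admissible.

Choose a summable map $\nu$ to a finite-dimensional space that restricts to an isomorphism on $\mc K_{\psi_0}$. As $\dim\mc K_\psi$ is constant, there is a holomorphic family $F(\eps)\in\mc K_\psi$ with $\nu F(\eps)=\nu F$. Let $F_I$ be its coefficient of $\eps_I$, with $F_\emptyset=F$. For $I\neq\emptyset$,
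\[
(\lambda_0-\mc N_0)F_I=R_I,\qquad R_I=\sum_{\emptyset\neq I'\subseteq I}(B_{I'}-\lambda_{I'})F_{I\setminus I'} .
\]
Moreover $\nu F_I=0$, and $\mc CF_I=0$ in case (a). Apply (F2) to $\nu$ in case (b) and to $(\nu,\mc C)$ in case (a). It gives $F_I=\mc GR_I$ with an operator $\mc G$, independent of the primes, for which $\mc G-\lambda_0^{-1}$ is summable. For every $e\in\mc E$ we have
\begin{equation}\label{fermi}
e(R_{[k]})=0 .
\end{equation}
After unfolding the recursion, the left side is a finite sum of expressions \eqref{chain} multiplied by factors $\lambda_I$. It is admissible, so Lemma~\ref{lem:primes} applies.

\emph{Step 3: extracting a word.}
Let $m_1=m_2=1$ and $m_3,\dots,m_k\in\{1,2\}$. Consider those terms in \eqref{fermi} whose exponent equals
\[
Q(\xi)=\sum_{i=1}^{k-1}\frac{\xi_i\xi_{i+1}}{m_im_{i+1}}
\]
up to a linear form. By the lemma, their sum vanishes for $n=(1,\dots,1)$ and all $\xi\in\R^k$. We determine these terms.

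The factor $\lambda_{[k]}$ does not contribute, since $e(F)=0$. Nor does any other $\lambda_I$, because in a term containing it no monomial links $I$ with its complement. In a term of \eqref{chain}, each monomial $\xi_i\xi_{i+1}$ must be a product of whole blocks $\xi_{I_a}$. As $k\geq3$, all blocks are singletons. They occur in the order $1,\dots,k$ or in the reverse order, and the scalar part of $\mc G$ is taken throughout. Since $m_1m_2=1$, the summation indices are $\pm(m_1,\dots,m_k)$.

For $\xi\in\R$ define $\hat e(\xi)\in V^*$ by
\[
\hat e(\xi)v=e\big(e^{i\tau\xi x}v+e^{-i\tau\xi x}\chi(J)v\big),
\]
using the summable form of $e$. Then $\hat e(-\xi)=\hat e(\xi)\chi(J)$, and $\hat e=0$ only if $e=0$. Divide the sum by $e^{i\tau Q}\lambda_0^{1-k}\prod_i\omega_0(m_i)\neq0$, and put $x=\xi_1/m_1$ and $y=\xi_k/m_k$. We obtain
\[
\hat e(x)A_{m_1}\cdots A_{m_k}F(y)+\hat e(y)A_{m_k}\cdots A_{m_1}F(x)=0\qquad(x,y\in\R).
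\]
Put $\phi=\chi(S)F$ and $g=T^{-m_1}S\cdots ST^{-m_k}$. The reversed word is $Jg^{-1}J$, so
\begin{equation}\label{schur}
\hat e(x)\chi(g)\phi(y)+\hat e(-y)\chi(g^{-1})\phi(-x)=0 .
\end{equation}
The closure of the semigroup generated by the unitary maps $A_1$ and $A_2$ is a group. It contains $A_1A_2^{-1}=\chi(T)$, and hence $\chi(S)$. Thus \eqref{schur} holds for all $g\in\Gamma_\ell$. Replacing $y$ by $-y$ gives \eqref{schur} for $gJ$. So it holds for all $g\in\wt\Gamma$.

\emph{Step 4: matrix coefficients.}
The two terms in \eqref{schur} are matrix coefficients of $\chi$ and of $\chi^*$. Suppose first that $\chi$ is irreducible. If $\chi\not\cong\chi^*$, each term vanishes. Since $\phi\neq0$, this gives $\hat e=0$.

Otherwise $\chi$ preserves a nondegenerate form $\beta$ with $\beta(v,w)=\epsilon\beta(w,v)$, $\epsilon=\pm1$. Write $\hat e(x)=\beta(\eta(x),\cdot)$. By Burnside's theorem, \eqref{schur} means that
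\[
\eta(x)\otimes\phi(y)+\epsilon\,\phi(-x)\otimes\eta(-y)=0 .
\]
Hence $\eta(x)=c\,\phi(-x)$ for a constant $c$ with $c(1+\epsilon)=0$. It follows that $\mc E=0$ if $\chi$ is not symplectic, and that $\dim\mc E\leq1$ if it is. In the symplectic case $\beta$ is nondegenerate on $V_\infty$, so $\dim V_\infty$ is even. This contradicts \eqref{dimE} in case (a).

In case (b), matrix coefficients of inequivalent irreducible representations are linearly independent, so \eqref{schur} holds for each $\chi_i$ separately. If the $i$-th component of $F$ is nonzero, the argument just given shows that the $i$-th component of $e$ vanishes. For the other $i$ it vanishes because $\lambda_0$ is not an eigenvalue there. Thus $\mc E=0$, again contradicting \eqref{dimE}.
\end{proof}

\subsection{Degeneracy has codimension two}\label{sec:codim}
Let $\mc A$ be the set of $(s,z,\kappa)$ with $s\notin\frac12\Z$ and $0<|\kappa|<\frac12$ such that $1/z$ is a degenerate eigenvalue of $K(s,\kappa)$. It is analytic. In case (b) its equations are $\Phi=\partial_z\Phi=0$. In case (a) they are $\Phi_B=0$ for all $B$, by (F2), and it suffices to take $B$ with values in polynomials.

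\begin{prop}\label{prop:codim}
We have $\dim\mc A\leq1$.
\end{prop}

The following family interpolates between $K$ and the model. For $\omega\in\ell^1(\N)$, $|h|<\frac12$ and $|q|<\frac14$ define on $\mc H$
\[
N(\omega,h,q)F(x)=\sum_{n\neq0}\omega(|n|)\Big(1-\frac{hx}n\Big)^{-1/h}A_nF\Big(\frac q{n-hx}\Big),
\]
where the power means $e^{x/n}$ for $h=0$. This is a holomorphic family of trace class operators, with matrix
\begin{equation}\label{Nmatrix}
N_{ik}=q^kX_{ik},\qquad X_{ik}=\frac1{i!}\prod_{r=0}^{i-1}\big(1+(k+r)h\big)\sum_{n\neq0}\frac{\omega(|n|)}{n^{i+k}}A_n .
\end{equation}
Comparison with \eqref{matrix} shows that the matrices of
\begin{equation}\label{conj}
K(s,\kappa)\qquad\text{and}\qquad N\big(n^{-2s},\tfrac1{2s},2s\kappa^2\big)
\end{equation}
are conjugate by $\operatorname{diag}((-2s\kappa)^i)$. Degeneracy is expressed by Fredholm determinants, which depend only on principal minors. So these two operators have the same nonzero eigenvalues and the same degenerate ones.

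\begin{lemma}\label{lem:gap}
Let $j\geq1$.
\begin{enumerate}[{\rm (i)}]
\item Let $X_{ik}\colon V_k\to V_i$ satisfy $\|X_{ik}\|\leq c^{i+k+1}$ and $|\det(X_{ik})_{i,k<2j}|\geq1/c$. If $q\neq0$ is small in terms of $c,j,d$, then $(q^kX_{ik})$ has exactly $jd$ eigenvalues of modulus at least $|q|^{2j-1/2}$. In particular it has a gap after $jd$.
\item For $h=0$, $\omega(n)=n^{-2\sigma}$ and large $\sigma$, the matrix $(X_{ik})_{i,k<2j}$ from \eqref{Nmatrix} is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a basis of $\mc H$ consisting of monomials. The Fredholm determinant is $\sum_E(-z)^{|E|}q^{\deg E}\det X_E$, where $E$ runs through the finite sets of basis vectors and $\deg E$ is the sum of their degrees. Since $|E|^2\ll1+\deg E$, we have $|\det X_E|\leq c_1^{1+\deg E}$. Let $E_0$ be the set of the $jd$ basis vectors of degree less than $2j$. On the circle $|z|=|q|^{1/2-2j}$, the ratio of the term of $E\neq E_0$ to that of $E_0$ is at most $(c_2|q|)^{w(E)}$. Here $w(E)$ is the sum of $|\deg b-2j+\frac12|$ over the symmetric difference of $E$ and $E_0$. The sum of these ratios tends to $0$ with $q$, and Rouch\'e's theorem applies.

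(ii) The matrix represents the map $F\mapsto\sum_{n\geq1}n^{-2\sigma}Y_nA_nF(1/n)$ on even polynomials of degree less than $2j$. Here $Y_nv=2\sum_{i<2j}(x/n)^iv_i/i!$, with $v_i$ the component of $v$ in $V_i$. The maps $F\mapsto(F(1/n))_{n\leq j}$ and $(v^{(n)})_{n\leq j}\mapsto\sum_nY_nv^{(n)}$ are bijective by Vandermonde's determinant. The Cauchy--Binet formula therefore gives the determinant $(j!)^{-2\sigma d}(c_3+o(1))$ as $\sigma\to\infty$, with $c_3\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
By \eqref{matrix}, the matrix of $K$ is diagonally conjugate to one of the form $(\kappa^{2k}X_{ik}(s))$. Let $H_j(s)=\det(X_{ik}(s))_{i,k<2j}$. Fix $\sigma>1$ as in Lemma~\ref{lem:gap}(ii). By Kronecker's theorem there are $t\to\infty$ with $n^{-2it}\to1$ for all $n$. For large such $t$, \eqref{conj} shows that $H_j(\sigma+it)\neq0$. Thus $H_j$ does not vanish identically.

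By Lemma~\ref{lem:gap}(i), the operator $K$ has a gap after $jd$ on a connected set
\[
\{(s,\kappa): s\notin\tfrac12\Z,\ H_j(s)\neq0,\ 0<|\kappa|<\eps_j(s)\},
\]
where $\eps_j$ is positive and continuous. On this set the leading eigenvalues are those of modulus at least $|\kappa|^{4j-1}$. Let $\Omega_j$ be the component containing it of the open set of all $(s,\kappa)$, $s\notin\frac12\Z$, with a gap after $jd$.

Suppose that $\mc A$ has a component $\mc S$ of dimension $2$. The function $s$ is not constant on $\mc S$, since $\Phi(s,0,\kappa)\neq0$. Choose a value $s_0$ of it with $H_j(s_0)\neq0$ for all $j$. The fibre of $\mc S$ over $s_0$ is an analytic curve. Take a point $(z_0,\kappa_0)$ on it and a radius $r$ with $|\kappa_0|<r<\frac12$. On the curve, $|z|$ is bounded below for $|\kappa|\leq r$. So for large $L$ the function $-\log|z\kappa^L|$ is larger at $(z_0,\kappa_0)$ than anywhere on $|\kappa|=r$. By (F1), its superlevel set in $|\kappa|<r$ is not compact. The curve therefore contains points with $\kappa\to0$ and $|1/z|\gg|\kappa|^L$.

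Fix $j$ with $4j-1>L$. At such a point with small $\kappa$, we have $(s_0,\kappa)\in\Omega_j$ and $1/z$ is leading. The hypersurface $\mc S$ has discrete fibres over $(s,\kappa)$, so its projection is open. Hence a leading eigenvalue is degenerate on an open subset of $\Omega_j$. By analyticity this holds on all of $\Omega_j$.

Let $\sigma$ be the value fixed above for this $j$. By Lemma~\ref{lem:gap} there are $\delta,\tau>0$ such that $\det(X_{ik})_{i,k<2j}\neq0$ and $N(\omega,h,q)$ has a gap after $jd$ whenever
\[
\|\omega-n^{-2\sigma}\|_1<2\delta,\qquad|h|<\delta,\qquad0<|q|\leq\tau .
\]
Choose $p_0\geq2$ with $2\sum_{n>p_0}n^{-2\sigma}<\delta$, and let $\Psi$ be as in Section~\ref{sec:model}.

Let $\psi\in\Psi$ with $|\psi|=1$. Kronecker's theorem gives points $s=\sigma+it$ with $t\to\infty$ and $n^{-2it}\to\psi(n)$. Define $\kappa$ by $2s\kappa^2=i\tau$. By \eqref{conj} the gap persists when $\kappa$ is shrunk towards $0$, so $(s,\kappa)\in\Omega_j$ for large $t$. Passing to the limit, we find that $N(\psi(n)n^{-2\sigma},0,i\tau)$ has a degenerate leading eigenvalue.

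An analytic set in one variable that contains the unit circle contains the disc. Applying this to one $\psi(p)$ at a time and taking limits, we get the same conclusion for all $\psi\in\Psi$. Finally, the substitution $F(x)\mapsto F(i\tau x)$ turns $N(\psi(n)n^{-2\sigma},0,i\tau)$ into $\mc N_\psi$. Generalized eigenfunctions for nonzero eigenvalues lie in the range of the operator, so they correspond to each other in $\mc H$ and $\mc W$. This contradicts Proposition~\ref{prop:model}.
\end{proof}

\subsection{Branches of zeros}\label{sec:branches}
We next show that no branch of zeros is lost to $s=\infty$ as $\ell\to\infty$.

\begin{prop}\label{prop:branch}
Let $\mc Z\subseteq\C\times U$ be an irreducible analytic curve, not contained in $\frac12\Z\times U$, on which $Z_\chi$ vanishes. Then $\mc Z$ contains a sequence along which $s$ is bounded, $\Rea u\to\infty$, and $\Rea(su)\geq-L\Rea u$ for some constant $L$.
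\end{prop}

\begin{proof}
Write $u=u_1+iu_2$. Fix a point of $\mc Z$, and let $R>\log2$ be smaller than its coordinate $u_1$. We work on $\mc Z\cap\{u_1\geq R\}$. There $\|\TO_s\|\geq1$, so \eqref{norm} and \eqref{Mbound} give, with a constant $c_0>0$,
\begin{align}
\sigma u_1-tu_2&\leq|s|\log2+c_0&&(\sigma\geq1),\label{zero1}\\
\sigma u_1-tu_2&\leq O(\jap s\log\jap s)+\log(1+|t|^{-1})&&(t\neq0).\label{zero2}
\end{align}
Choose $\sigma_0\geq2$ with $\sigma_0(R-\log2)>2c_0$. If $\sigma\geq\sigma_0/2$ and $tu_2\leq0$, then \eqref{zero1} gives
\begin{equation}\label{right}
|tu_2|<|t|\log2 .
\end{equation}
In particular $s$ avoids the half-line $[\sigma_0,\infty)$. Off this half-line put
\[
\theta=\theta_1+i\theta_2=\log\big(1+\sqrt{\sigma_0-s}\big).
\]
We have $0\leq\theta_1=\frac12\log\jap s+O(1)$, $|\theta_2|<\frac\pi2$ and $t\theta_2\leq0$. Also $|\theta_2|\gg|t|/\jap s$ everywhere, and $|\theta_2|\ll|t|/\jap s$ for $\sigma\leq\sigma_0/2$.

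If $tu_2\geq0$, then $-u_2\theta_2\gg tu_2/\jap s$. If $tu_2<0$, we claim that
\[
|u_2\theta_2|\ll u_1+\theta_1+\log|1+u| .
\]
For $\sigma\geq\sigma_0/2$ this follows from \eqref{right}. For $\sigma<\sigma_0/2$ it is clear if $|tu_2|\leq1$. Otherwise $|t|^{-1}\leq|u|$, and the claim follows from \eqref{zero2}.

Consequently, for a large constant $c$ the pluriharmonic function
\[
g=\Rea\big(u\theta+\theta^2+cu+c\log(1+u)\big)
\]
satisfies
\begin{equation}\label{barrier}
g\geq u_1\theta_1+\log|1+u|+\frac{\max(tu_2,0)}{c\jap s}>0\qquad\text{on }\mc Z\cap\{u_1\geq R\}.
\end{equation}
Choose $M$ so large that $M(u_1-R)-g$ is positive at the fixed point. This function is negative for $u_1=R$. By (F1), its superlevel set through the fixed point is not compact. On that set $g\leq Mu_1$. So \eqref{barrier} shows that there $s$ is bounded, $\log|1+u|\leq Mu_1$, and $tu_2\leq O(u_1)$. The set is closed and not compact, so $u_1$ is unbounded on it. Finally, $\Rea(su)=\sigma u_1-tu_2\geq-O(u_1)$ there.
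\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In case (a) let $\mc A'=\mc A$. In case (b) let $\mc A'$ be the union of $\mc A$ and the set given, in the same domain, by
\begin{equation}\label{tangent}
\Phi=2sz\,\partial_z\Phi+\kappa\,\partial_\kappa\Phi=0 .
\end{equation}
We still have $\dim\mc A'\leq1$. Otherwise a two-dimensional component of \eqref{tangent} contains a point outside $\mc A$ with $s\notin\Q$. Near that point $z$ is a function of $(s,\kappa)$ with $\kappa\partial_\kappa z=2sz$. So $z=c\kappa^{2s}$ for fixed $s$, with $c\neq0$. Continue this around $\kappa=0$. The nonzero entire function $\Phi(s,\cdot,\kappa)$ then vanishes at $c\kappa^{2s}e^{4\pi ins}$ for all $n\in\Z$. Infinitely many of these points lie in a bounded set, which is impossible.

Let $\mc B$ be the set of $(s,u)\in(\C\setminus\Q)\times U$ with $(s,e^{-2su},e^{-u})\in\mc A'$. Suppose that $\mc B$ is uncountable. Its defining equations are holomorphic on $\C\times U$ and do not vanish identically. So they hold on an irreducible curve $\mc Z$ on which $s$ is not a rational constant. Take a sequence as in Proposition~\ref{prop:branch}, with $s\to s_*$. Choose an integer $L'>\max(2L,0)$ and put $\zeta=z\kappa^{L'}$. Along the sequence, $(s,\zeta,\kappa)\to(s_*,0,0)$.

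We show that $\mc A'$ extends analytically to this point. For $|\kappa|\leq\frac18$ and $s$ on a small circle around $s_*$, the operator $K$ is the product of $\operatorname{diag}((4\kappa)^i)$ and a uniformly bounded operator, by \eqref{norm}. For $|\zeta|\leq1$, Weyl's inequality therefore gives
\[
|\Phi_B|\ll(1+c|z|)^d\prod_{i\geq0}\big(1+c|z||4\kappa|^i\big)^d\ll|\kappa|^{-M}
\]
for some integer $M$. The same bound holds inside the circle by the maximum principle. Hence $\kappa^M\Phi_B$ is holomorphic in $(s,\zeta,\kappa)$ across $\kappa=0$. The same is true of $\kappa^Mz\partial_z\Phi$ and $\kappa^{M+1}\partial_\kappa\Phi$. Thus, near $(s_*,0,0)$, the set $\mc A'$ is the part of an analytic set where $\kappa\sin(2\pi s)\neq0$. As $\dim\mc A'\leq1$, its closure there is a finite union of curve branches.

An open piece of $\mc Z$ maps onto an open piece of one of these branches. Take a Puiseux parametrization of the branch,
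\[
\kappa=w^m,\qquad s=s(w),\qquad z=w^ae^{b(w)},
\]
with $m\in\N$, $a\in\Z$, and $s$ and $b$ holomorphic at $w=0$. On the open piece we have $z=e^{-2su}$ and $\kappa=e^{-u}$. So for some integers $n,n'$,
\[
\big(2ms(w)-a\big)\log w=b(w)+2\pi in+4\pi in's(w).
\]
The right side is single-valued around $w=0$, so $s(w)=a/(2m)$ identically. Then $s$ is a rational constant on $\mc Z$, a contradiction. Hence $\mc B$ is countable, which proves the first assertion.

If the second assertion fails, then $Z_\chi=\partial_sZ_\chi=0$ on a curve on which $s$ is not a rational constant. The function $u$ is not constant on this curve, so $\partial_uZ_\chi=0$ there as well. This is condition \eqref{tangent}, so $\mc B$ would be uncountable. \qed

\subsection{Deduction of the main results}

\begin{proof}[Proof of Theorem A]
Both $\TO_s$ and $\mc C$ respect a decomposition of $\chi$ into irreducible constituents. On a non-singular constituent we have $\mc C=0$. To each singular one we apply case (a) of Theorem~\ref{thm:main}.
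\end{proof}

\begin{proof}[Proof of Theorem B]
Parts (ii) and (iii) follow from case (b) of Theorem~\ref{thm:main}, applied to $\chi$ and to $\chi\oplus\chi'$.

For (i), choose $\ell$ such that Theorem~A holds for $\chi$ and $\chi^*$. By \eqref{Dformula}, every pole of $D$ outside $\Q$ is a zero of $Z_\chi$. Conversely, let $s\notin\Q$ be a zero, and let $R\neq0$ be the leading Laurent coefficient of $(1-\TO)^{-1}$ at $s$. Then $\TO_sR=R\TO_s=R$. By Theorem~A, $\mc C$ is injective on the range of $R$. Some component $e$ of $\mc CR$ is therefore a nonzero functional with $e\TO_s=e$. It suffices to show that $e$ does not vanish on the constant functions in $V_\infty$.

For even functions $f=\sum_if_ix^i$ for $\chi$ and $g=\sum_ig_ix^i$ for $\chi^*$ put
\[
[g,f]=\sum_{i\geq0}\frac{(-1)^i\,i!}{(2s)_i}\,g_i\big(\chi(S)f_i\big).
\]
The quotient $(2s+k)_i/(2s)_i$ is symmetric in $i$ and $k$. The transpose of the matrix $M_r$ for $\chi^*$ is $(-1)^r$ times the matrix $M_r$ for $\chi$. So by \eqref{matrix} the transfer operators for $\chi^*$ and $\chi$ are adjoint under this pairing.

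A $1$-eigenfunction $g$ for $\chi^*$ is holomorphic beyond the unit disc, so $[g,\cdot]$ is bounded on $\mc H$. Thus $g\mapsto[g,\cdot]$ injects the $1$-eigenspace for $\chi^*$ into the space of $\TO_s$-invariant functionals. The latter has the dimension of the $1$-eigenspace for $\chi$. Exchanging $\chi$ and $\chi^*$ shows that the injection is onto. Hence $e=[g,\cdot]$ for some $g\neq0$, and $e(v)=g(0)(\chi(S)v)$ for $v\in V_\infty$. This is not identically zero, because $g$ is not cuspidal.
\end{proof}

\begin{proof}[Proof of Corollary C]
For $s\notin\Q$, the assertions follow from Theorems~A and~B for the trivial character and $\sgn$, together with the results of \cite{BP} and \cite{DP} quoted in Section~\ref{sec:prelim}.

It remains to exclude even cuspidal funnel forms at rational $s\in(0,1)$. Such a form gives a $1$-eigenvector of the matrix $(\ell^{-2s}K_{ik})_{i,k\geq1}$, which has no pole at $s$. The Fredholm determinant of this matrix is analytic in $\ell$ and tends to $1$ as $\ell\to\infty$. For each such $s$ it therefore vanishes at only countably many $\ell$.
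\end{proof}

\section{A few remarks}\label{sec:remarks}

\begin{enumerate}[(a)]
\item The group $\wt\Gamma$ has only countably many classes of representations with finite image. One exceptional set therefore serves for all finite covers of $\Gamma_\ell\backslash\h$. The zeta function of a cover is $Z_\chi$ for the permutation representation $\chi$ of $\wt\Gamma$ on its cosets. So Theorems~A and~B reduce the classification of its zeros outside $\Q$ to the decomposition of $\chi$. Unitary representations of $\Gamma_\ell$ itself are covered by inducing them to $\wt\Gamma$.

\item For fixed rational $s$, the order of $Z_\chi$ at $s$ is the same for all but countably many $\ell$. After enlarging the exceptional set, the only zeros not covered by Theorems~A and~B are thus rational zeros that do not move with $\ell$. The topological zeros are of this kind. We do not show that they are the only ones.

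\item Theorem~A and Theorem~B(i) include symplectic representations. For these, equation \eqref{schur} has the nonzero solution $\eta(x)=\phi(-x)$. This is why the argument gives no simplicity for them.

\item The proof uses that $\ell$ varies continuously. It does not locate the exceptional set, and it does not show that this set is empty. It also does not apply to the sequence $\ell=2\cos(\pi/q)$. For the non-arithmetic groups in that sequence, the existence of even Maass cusp forms is not decided here.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AP} A.~Adam and A.~Pohl, \emph{A transfer-operator-based relation between Laplace eigenfunctions and zeros of Selberg zeta functions}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1606.09109.

\bibitem{Bohr} H.~Bohr, \emph{\"Uber die Bedeutung der Potenzreihen unendlich vieler Variabeln in der Theorie der Dirichletschen Reihen}, Nachr. Ges. Wiss. G\"ottingen (1913).

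\bibitem{BoPe} D.~Borthwick and P.~Perry, \emph{Scattering poles for asymptotically hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{BP} R.~Bruggeman and A.~Pohl, \emph{Eigenfunctions of transfer operators and automorphic forms for Hecke triangle groups of infinite covolume}, Mem. Amer. Math. Soc. \textbf{287} (2023); arXiv:1909.11432.

\bibitem{Chirka} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{Christiansen} T.~Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. \textbf{259} (2005).

\bibitem{DP} M.~Doll and A.~Pohl, \emph{The divisor of the twisted Selberg zeta function}, arXiv:2607.14981.

\bibitem{Hejhal} D.~Hejhal, \emph{Eigenvalues of the Laplacian for Hecke triangle groups}, Mem. Amer. Math. Soc. \textbf{97} (1992).

\bibitem{HJ} L.~Hillairet and C.~Judge, \emph{Hyperbolic triangles without embedded eigenvalues}, Ann. of Math. \textbf{187} (2018); arXiv:1402.4533.

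\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{Judge} C.~Judge, \emph{On the existence of Maass cusp forms on hyperbolic surfaces with cone points}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{KZ} F.~Klopp and M.~Zworski, \emph{Generic simplicity of resonances}, Helv. Phys. Acta \textbf{68} (1995).

\bibitem{KT} H.~Kn\"orrer and E.~Trubowitz, \emph{A directional compactification of the complex Bloch variety}, Comment. Math. Helv. \textbf{65} (1990).

\bibitem{PS1} R.~Phillips and P.~Sarnak, \emph{On cusp forms for co-finite subgroups of $\mathrm{PSL}(2,\R)$}, Invent. Math. \textbf{80} (1985).

\bibitem{PS2} R.~Phillips and P.~Sarnak, \emph{Perturbation theory for the Laplacian on automorphic functions}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem{Pohl} A.~Pohl, \emph{A thermodynamic formalism approach to the Selberg zeta function for Hecke triangle surfaces of infinite area}, Comm. Math. Phys. \textbf{337} (2015); arXiv:1404.3934.

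\bibitem{Soares} L.~Soares, \emph{Hecke triangle groups, transfer operators and Hausdorff dimension}, Ann. Henri Poincar\'e \textbf{23} (2022); arXiv:2005.11808.

\bibitem{Wolpert} S.~Wolpert, \emph{Disappearance of cusp forms in special families}, Ann. of Math. \textbf{139} (1994).

\bibitem{Zelditch} S.~Zelditch, \emph{On the generic spectrum of a Riemannian cover}, Ann. Inst. Fourier \textbf{40} (1990).

\end{thebibliography}

\end{document}
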